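\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\tw}{{\tt tw}}
\newcommand{\rot}{{\tt rot}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Legendrian nested torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Geiges classified the Legendrian links in the $1$--jet space
$J^1(S^1)$ that consist of the core and one torus knot. We classify the
Legendrian realisations of links on concentric tori in $J^1(S^1)$, for any
number of tori and components and for arbitrary slopes. Besides the classical
invariants one needs finitely many curve systems on the $2$--sphere. These
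reduce to cyclic orders if no slope is repeated. In general they do not, and
they yield a link type in $S^3$ with infinitely many non-destabilisable
Legendrian realisations.
\end{abstract}

\maketitle

\section{Introduction}
Legendrian links with several components have been classified for only a few
topological types, see \cite{dige07,dige10,det,cemr}. This paper extends one
of these classifications. It takes place in
\[ J^1(S^1)=\{(x,y,z)\colon x\in\R/2\pi\Z,\ y,z\in\R\},\qquad
\xi=\ker(dz-y\,dx).\]
Write $\Lambda_s=\{y=0,\,z=s\}$ and $M_R=\{y^2+z^2\le R^2\}$. A
{\bf $(p,q)$--curve} on $\partial M_R$ is a simple closed curve in the class
$p\mu+q\lambda$, where $\mu$ is the meridian and $\lambda$ the product
longitude. Its {\bf slope} is $p/q$, the reciprocal of the slope used
in~\cite{dige10}. All links are ordered and oriented.

\begin{thm}[Ding--Geiges \cite{dige10}]\label{thm:DG}
Legendrian realisations of the union of $\Lambda_0$ and a $(p,q)$--curve are
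determined by $\tb$ and $\rot$ of their components. The only exception is the
pair $\Lambda_0\sqcup\Lambda_1$, $\Lambda_1\sqcup\Lambda_0$ distinguished by
Traynor~\cite{tray}.
\end{thm}

A {\bf nested link} is a link $L_1\sqcup\dots\sqcup L_N$ whose $i$th
{\bf tier} $L_i$ consists of one or more parallel $(p_i,q_i)$--curves on
$\partial M_{R_i}$, where $R_1>\dots>R_N$. We assume $q_N\ne0$, since
otherwise the innermost components are split unknots. Adjacent tiers of equal
slope are merged. The core $\Lambda_0$ is allowed, being a $(p,1)$--curve on
an innermost torus for any $p$. If it forms a tier by itself, we merge it with
$L_{N-1}$ when the slope of that tier is an integer, and take $p_N=0$
otherwise.

In Section~\ref{sec:diagrams} we describe Legendrian nested links by finite
combinatorial objects called diagrams, and give a procedure for reducing
them. A reduced diagram singles out certain runs of consecutive tiers, its
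windows. To each window it assigns a meander, which is a circle on a marked
$2$--sphere crossed by a family of nested curves.

\begin{thm}\label{thm:main}
Every Legendrian realisation of a nested link is represented by a reduced
diagram. Two reduced diagrams for the same nested link represent Legendrian
isotopic links if and only if they have the same classical invariants, the
same windows and the same meanders.
\end{thm}

Every diagram represents a link, so this also determines the range of the
invariants. The first corollary contains Theorem~\ref{thm:DG}.

\begin{cor}\label{cor:cyclic}
(a) Suppose that no slope $\le0$ occurs in two different tiers. Then
Legendrian realisations are classified by their classical invariants and one
cyclic order for each tier $L_i$ that has components with $\tb=p_iq_i$. The
set being ordered consists of these components and at most two further
symbols, whose presence is determined by the classical invariants. All cyclic
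orders occur.

(b) For any nested link, two realisations with the same classical invariants
become Legendrian isotopic when each component is stabilised once with each
sign.
\end{cor}

Traynor's phenomenon disappears after one stabilisation \cite{dige10}. For
other two-component links it can survive arbitrarily many.

\begin{cor}\label{cor:two}
Let $p\ge1$, $q\ge2$, and let $K$ be obtained from the Legendrian
$(p,q)$--curve of maximal $\tb$ by $k_+$ positive and $k_-$ negative
stabilisations. For large $R$, the topologically isotopic links
$K\sqcup\Lambda_R$ and $K\sqcup\Lambda_{-R}$ are Legendrian isotopic if and
only if $\max(k_+,k_-)\ge\min(p,q)$.
\end{cor}

When a slope is repeated, cyclic orders no longer suffice.

\begin{cor}\label{cor:infinite}
There is a nested link with three components that has infinitely many
non-destabilisable Legendrian realisations, and arbitrarily many realisations
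with the same classical invariants. There is a link type with four components
in the standard contact $S^3$ that has infinitely many non-destabilisable
Legendrian realisations.
\end{cor}

The question whether every link type has only finitely many
non-destabilisable realisations is discussed by Dynnikov and
Prasolov~\cite{dypr}, who observe that it is equivalent to a finiteness
question for rectangular diagrams; see also~\cite{chdy}.
Corollary~\ref{cor:infinite} answers it in the negative for links. It does not
settle the case of knots.

The closest earlier work is that of Dalton, Etnyre and Traynor~\cite{det}.
They classify Legendrian torus links in $S^3$, where cyclic orders first
appeared in~\cite{mish}, and cable links of uniformly thick, Legendrian simple
knots. Further cable links are treated in~\cite{cemr}, Seifert fibred links of
maximal $\tb$ in~\cite{femi}, and certain braid patterns in~\cite{etve}. The
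torus and cable links of \cite{det,cemr} have a single slope. The new features
here come from the interaction of different slopes. From \cite{det} we take
the idea of following tori that contain the link through bypass moves. The use
of dividing sets in the base as invariants of $S^1$--invariant contact
structures is due to Giroux~\cite{giro} and Honda~\cite{hon2}.

\section{Convex tori in $J^1(S^1)$}
We use convex surface theory as presented in \cite{hon1,etho}, and work in a
solid torus $V=M_R$ large enough to contain everything under discussion.
Reversing components if necessary, we orient $L_i$ by the class
$c_i=(p_i,q_i)$, with $q_i>0$ or $c_i=(1,0)$. For a Legendrian
$(p,q)$--curve $K$ put
\[ \tw(K)=\tb(K)-pq,\qquad
n_\pm(K)=\tfrac12\bigl(-\tw(K)\pm\rot(K)\bigr)\in\tfrac p2+\Z .\]
Thus $\tw$ is the twisting relative to the torus. The stabilisation $S_\pm$
raises $n_\pm$ by one and preserves $n_\mp$. We need the following results.

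\begin{itemize}
\item[(F1)] A compactly supported contactomorphism of $J^1(S^1)$ is contact
isotopic to the identity. Every Legendrian knot topologically isotopic to
$\Lambda_0$ is some $S_+^aS_-^b\Lambda_0$. If $q\ne1$, then $\tw\le0$. See
\cite[Thm.~3.3 and its proof]{dige07} and \cite[Section~5]{dige10}.
\item[(F2)] Consider a tight solid torus, or a minimally twisting tight
thickened torus with distinct boundary slopes. If each boundary component has
two dividing curves, the contact structure is determined by its relative Euler
class. All intermediate slopes are realised by convex tori~\cite{hon1}.
\item[(F3)] A non-rotative tight structure on a thickened torus is
$S^1$--invariant. It determines, and is determined by, the dividing set of a
horizontal convex annulus \cite[Lemma~5.7]{hon1}. In the manifolds of (F2), a
boundary component with any number of dividing curves has a non-rotative
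collar whose other boundary has two. Capping the horizontal annulus of this
collar by a disc with one arc gives a chord diagram that is independent of the
collar~\cite{hon3}.
\item[(F4)] Convex surfaces that are isotopic relative to a neighbourhood of
their Legendrian boundary are related by finitely many bypass attachments and
contact isotopies \cite{coli,hon4}.
\end{itemize}

From now on a {\bf torus} is a convex torus isotopic to $\partial V$, and its
slope is that of its dividing curves. It is {\bf minimal} if it has two of
them. A {\bf layer} is the region between two disjoint tori.

Let $G$ be the set of rational points $(a,b)$ with $a,b\ge0$ that lie on the
integer grid, i.e.\ with $a\in\Z$ or $b\in\Z$. We speak of the vertices and
edges of this grid. Write $g\le h$ if $h$ can be reached from $g$ along the
grid without decreasing either coordinate, and add a formal largest element
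$g_\infty$. For $g=(a,b)$ write $-a-b=u/w$ in lowest terms with $w>0$, and put
$v=v(g)=(u,w)$. For a class $c=(p,q)$ set
\[ \alpha=\tfrac p2+qa,\quad \beta=\tfrac p2+qb,\quad
d=pw-qu=w(\alpha+\beta),\quad d^\pm=\max(\pm d,0),\]
and
\begin{equation}\label{eq:n}
\bigl(n_+(g,c),n_-(g,c)\bigr)=
\begin{cases}(d^+-\beta,\ d^-+\beta)&\text{if }b\in\Z,\\
(d^-+\alpha,\ d^+-\alpha)&\text{if }a\in\Z.\end{cases}
\end{equation}
The two formul\ae\ agree at vertices. The {\bf position} of a torus $T$ of
slope $u/w$ is the point $(a,b)$ with $a+b=-u/w$ and $a-b=\rot(F)/w$, where
$F$ is a Legendrian divide of $T$ in standard form.

\begin{lem}\label{lem:position}
(a) Positions lie in $G$ and increase weakly towards the inside. Every chain
in $G$ is realised by nested minimal tori.

(b) The layer between minimal tori of distinct positions is determined by
these positions. So is the solid torus inside a minimal torus.

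(c) A ruling curve of class $c$ on a minimal torus of position $g$ (a divide
if $d=0$) has invariants $n_\pm(g,c)$.
\end{lem}

\begin{proof}
By tightness no torus has slope $\infty$. So all layers are minimally
twisting, and slopes decrease from $0$ as we move inwards. A minimal torus of
integer slope bounds a standard neighbourhood of some $S_+^aS_-^b\Lambda_0$
and has position $(a,b)$. A stabilisation splits off a basic slice, which
corresponds to an edge of~$G$. Every torus of non-integer slope lies in such a
slice.

The rotation numbers of ruling curves define a linear form $r$ in $c$, and the
differences of these forms are the relative Euler classes. At a vertex we have
$r(c)=q(a-b)$. Within a basic slice the change of $r$ is $\pm$ the change of
$d$, with constant sign. Comparing the two ends of the slice gives
$r=d-2\beta$ on horizontal edges and $r=2\alpha-d$ on vertical ones. Taking
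$c=v$ shows that the position lies on the edge in question. This proves (a).
Part (b) follows from (F2), and (c) from $\tw=-|d|$.
\end{proof}

Let $h\ne g$ be comparable with $g$, and let $\e=\pm$. We say that $h$
{\bf offers} $\e$ at $g$ if there is a monotone path in the grid from $g$ to
$h$ along whose initial segment $\e(a-b)$ increases. By the lemma, this happens
exactly if the layer between minimal tori at $g$ and $h$ contains, adjacent to
the torus at $g$, a basic slice {\bf of sign $\e$}. By this we mean that the
rulings of class $v(g)$ on its far side have the invariants of $S_\e F$, where
$F$ is a divide at~$g$. For $h=g_\infty$ read `solid torus' for `layer'.

A {\bf chart} at $g$ is a layer between minimal tori of position $g$, written
as $A\times S^1$, where $A$ is an annulus and the fibres have class $v(g)$. The
contact form is $\zeta+f\,d\theta$, with $\zeta$ and $f$ pulled back from $A$.
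The set $\Gamma=\{f=0\}$ consists of two arcs crossing $A$. Put
$R_\pm=\{\mp f>0\}$. Collapsing the boundary circles of $A$ gives an oriented
sphere in which $\Gamma$ is a circle through two points, the outer and the
inner {\bf hole}.

The fibre $F_P$ over a point $P\in\Gamma$ is Legendrian with $\tw=0$. A
{\bf curve} in the chart is a simple closed curve $\gamma$ that separates the
holes and is transverse to $\Gamma$. It bounds an outer and an inner disc. Its
preimage is a torus with a divide over each crossing with $\Gamma$, and a
dividing curve over each arc of $\gamma\setminus\Gamma$. The signs are chosen
so that the following holds.
\begin{itemize}
\item[($*$)] A Legendrian curve of class $v$ on this torus that meets the
dividing set in just two points, lying over an arc in $R_\e$, is the
$\e$--stabilisation of either adjacent divide.
\end{itemize}
By (F3), disjoint tori of position $g$ lie in a chart, which can be chosen to
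avoid given tori of other positions. After a small isotopy through convex
tori they are preimages of curves. The part of $\Gamma$ between these curves
does not depend on the chart.

\begin{lem}\label{lem:curve}
Let $d\ne0$, and let $k_\pm$ be the number of components of $R_\pm$ in the
outer disc of $\gamma$. A ruling of class $c$ over $\gamma$ has
\begin{equation}\label{eq:k}
n_\pm=n_\pm(g,c)+|d|\,(k_{\pm\sgn d}-1).
\end{equation}
If $\gamma'$ arises from $\gamma$ by removing a bigon with $\Gamma$, then this
ruling is a stabilisation of a ruling over $\gamma'$, within the layer between
the two tori.
\end{lem}

\begin{proof}
The curve $\gamma$ has $2(k_++k_--1)$ crossings, so
$\tw=-|d|(k_++k_--1)$. Join the ruling to the outer boundary by an annulus
transverse to the fibres. This annulus is a $|d|$--fold cover of its image in
$A$, and it is convex with dividing set the preimage of $\Gamma$. The formula
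$\rot=\chi_+-\chi_-$ for convex surfaces shows that $\rot$ exceeds its value on
the outer boundary by $d(k_+-k_-)$. This gives \eqref{eq:k}. The analogous
annulus between $\gamma$ and $\gamma'$ has boundary parallel dividing arcs only
along~$\gamma$, which proves the second claim.
\end{proof}

An Euler characteristic count shows that the inner disc of $\gamma$ contains
$k_\mp$ components of $R_\pm$.

\section{Slides and bypasses}
Part (a) of the next lemma is the isotopy in \cite[Figure~2]{dige10}. Part (b)
is the source of the non-uniqueness of collars found in~\cite{hon3}.

\begin{lem}\label{lem:slide}
Let $\omega$ be an arc in a chart with interior in $R_\e$ and ends
$P,P'\in\Gamma$.

(a) The knots $S_\e F_P$ and $S_\e F_{P'}$ are Legendrian isotopic over a
neighbourhood of~$\omega$.

(b) Let $P$ be a hole at which a basic slice of sign $\e$ is attached. Moving
the hole and the slice to $P'$ gives a contactomorphic manifold. The
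contactomorphism is the identity on the boundary, and on the chart away from
$\omega$.
\end{lem}

\begin{proof}
Part (a) follows from ($*$). For (b), identify the slice with the complement
of a standard neighbourhood of $S_\e F_P$ in one of $F_P$. The isotopy in (a)
extends to a contact isotopy, whose final map can be taken to identify the
standard neighbourhoods of $S_\e F_P$ and $S_\e F_{P'}$. Restrict this map to
their complements.
\end{proof}

Conversely, a hole cannot cross $R_\e$ without such a slice.

\begin{lem}\label{lem:region}
Let $T$ be a torus of position $g$. Let $X$ be either a layer between $T$ and
a torus $T'$ of position $h\ne g$, or the solid torus inside $T$, in which
case $h=g_\infty$. Choose a chart that avoids $T'$ and contains $T$ as the
preimage of $\gamma$. Let $D$ be the disc bounded by $\gamma$ on the side of
$X$. Then the chord diagram $\Gamma\cap D$ is independent of the chart. If $h$
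does not offer $\e$ at $g$, then so is the component of $D\cap R_{-\e}$
adjacent to the hole.
\end{lem}

\begin{proof}
The first claim is (F3). For the second, compare two charts. If $X$ is a solid
torus, choose for each chart a Legendrian core beyond it. After suitable
stabilisations these cores are Legendrian isotopic in $X$ \cite{futa,dige09}.
So we may assume they coincide, and remove a standard neighbourhood. Thus $X$
is a layer. Enlarging it, we may assume that $T'$ is minimal. We use induction
on $m=|\det(v(g),v(h))|$.

\vspace{1mm}
{\bf Case 1: \boldmath{$m\le2$}.}
We use a template, as in \cite{hon3}. The part of $X$ beyond the chart
consists of $m$ basic slices in one continued fraction block. These can be
shuffled, so they all have sign $-\e$. Hence this part is the complement of a
standard neighbourhood of $S_{-\e}^mF$ in one of $F$. That knot is a Legendrian
approximation of the transverse fibre over a point of $R_{-\e}$. So $X$ embeds
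in the invariant contact manifold over $D$, punctured at a point in the
component $R$ of $D\cap R_{-\e}$ adjacent to the hole.

Attach an invariant collar to $T$ in which $\Gamma$ closes off $R$ to a disc,
all other ends of $\Gamma$ running straight out. The only closed curve created
encircles the puncture. By Giroux's criterion the result is tight. If the
second chart gave a component other than $R$, the same closed curve would be
contractible on its horizontal annulus, and the result would be overtwisted.

\vspace{1mm}
{\bf Case 2: \boldmath{$m\ge3$}.}
Rule $T'$ by curves of class $v(g)$. Attaching a bypass $B\subset X$ along a
ruling leaves a layer $X_B$ whose value of $m$ is smaller but positive, and
whose far position does not offer $\e$. By induction, all charts avoiding the
far boundary of $X_B$ give the same component $\rho(B)$.

Suppose that $B$ and $B'$ are disjoint. A curve on $T'$ parallel to the
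dividing set crosses each attaching arc once, and each attachment creates two
intersections of this curve with the dividing set. So attaching both bypasses
gives a torus whose slope has intersection number at most $2$ with $v(h)$. As
$m\ge3$, its position is not $g$. A chart avoiding this torus serves for both
$X_B$ and $X_{B'}$. Hence $\rho(B)=\rho(B')$.

Every convex annulus from a ruling of $T'$ to a divide of $T$ contains a
bypass for $T'$, since no dividing arc ends on $T$. For each of the two given
charts there is such an annulus with a bypass disjoint from the chart: choose
it first beyond the chart, and then continue it to $T$. We can do this so that
the two annuli are isotopic relative to the boundary. By (F4) they are joined
by a sequence of convex annuli in which consecutive ones, after a small
push-off, carry disjoint bypasses. So both charts give the same component.
\end{proof}

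\begin{rem}
For solid tori, Lemmas \ref{lem:slide} and~\ref{lem:region} correspond to the
count of tight structures by Li and Zhang~\cite{lizh}, which we do not use.
\end{rem}

A tier $L_i$ is {\bf large} if it has a component $K$ with $t=\tw(K)>0$. Then
$q_i=1$ and $K=S_+^aS_-^b\Lambda_0$ by (F1). A {\bf wall} of $L_i$ is a minimal
torus of position $(a,b)$ separating it from the outer tiers, or one of
position $(a+t,b+t)$ separating it from the inner tiers. If there are no inner
tiers, we use only the first kind. Large tiers are the analogue of the twisted
$n$--copies of~\cite{det}.

\begin{lem}\label{lem:large}
Let $\nu$ be a standard neighbourhood of $K$, ruled by curves of class $c_i$.
Let $C$ be a convex annulus outside $\nu$ that is bounded by two rulings and
cuts off a solid torus $U$ parallel to $\nu$. After rounding, $\partial U$ and
$\partial(\nu\cup U)$ are minimal tori of positions $(a+t,b+t)$ and $(a,b)$.

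Consequently, walls exist. The region containing $L_i$ that they bound is
determined, together with $L_i$, by the classical invariants. The other
components of $L_i$ are stabilised rulings of $\partial\nu$.
\end{lem}

\begin{proof}
A torus enclosing $\nu$ has slope at least $p_i+t$. So a curve of class $c_i$
on it has $\tw\le-t$, with equality only if the torus is minimal of slope
$p_i+t$. A boundary parallel dividing arc on $C$ would give a curve with
$-t<\tw\le0$, which could be placed on such a torus. Hence the dividing set of
$C$ consists of $2t$ arcs running across.

It follows that $\partial(\nu\cup U)$ is minimal of slope $p_i+t$. This fixes
the holonomy of the arcs. So $C$ has the same dividing set as an annulus of
rulings in an invariant collar of $\partial\nu$. In that model $U$ is a
standard neighbourhood of a ruling, which has $\tb=p_i-t$ and $\rot=a-b$. The
tight structure on $U$ is determined by its boundary, so the model describes
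$\nu\cup U$.

Now apply this repeatedly, replacing $\nu$ by $\nu\cup U$ each time. First let
$U$ contain the inner tiers, then one further component of $L_i$ at a time. By
(F1), each such component is a stabilisation of the Legendrian core of
its~$U$.
\end{proof}

\section{Diagrams}\label{sec:diagrams}
Fix a nested link and classical invariants for its components. For large tiers
these must be as in Lemma~\ref{lem:large}. Replace each large tier by its
walls, and regard $\partial V$ as a wall of position $(0,0)$. The walls and the
remaining tiers, listed from the outside in, are the {\bf entries}. We renumber
them $L_0=\partial V,L_1,\dots,L_M$, and append a formal entry $L_{M+1}$ of
position $g_\infty$.

A position $g$ is {\bf admissible} for a tier $L_i$ if
$n_\pm(K)\ge n_\pm(g,c_i)$ for all its components $K$. For any other entry
only its own position is admissible. At position $g$, a tier is a
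{\bf point tier} if $d=0$, and a {\bf curve tier} otherwise. A curve $\gamma$
is admissible for a curve tier if the invariants $n_\pm$ of all its components
are at least those in \eqref{eq:k}. A component $K$ of a point tier has
{\bf type}
\[ E(K)=\{\e\colon n_\e(K)>n_\e(g,c_i)\}\subset\{+,-\}.\]
The type is empty exactly if $\tw(K)=0$.

A {\bf diagram} consists of the following data.
\begin{itemize}
\item A chain $g_0\le\dots\le g_{M+1}$ of admissible positions.
\item A set of {\bf windows}. A window is a run of consecutive tiers with a
common position, and this position is part of the window. There is at most one
window for each position. Every component with $\tw=0$ belongs to a window.
\item For each window a {\bf picture} on the sphere of a chart. It has an
admissible curve $\gamma_i$ for each curve tier, and a labelled point on
$\Gamma$ for each component of a point tier. The curves are disjoint, and
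curves and points are nested in the order of the tiers.
\end{itemize}

To obtain a Legendrian link, take one chart for each position in the chain,
with the walls as boundary tori. Cut it by curves with two crossings into
concentric bands, one for the window and one for each other tier. Put the
picture in the band of the window. In any other band put a curve with two
crossings, or points on $\Gamma$. Take rulings over the curves and fibres over
the points, and stabilise them to the prescribed invariants. Insert the large
tiers between their walls.

The result depends only on the diagram. Parallel rulings can be permuted by
placing them on parallel tori. Points outside the windows can be rearranged
within their band by Lemma~\ref{lem:slide}(a). The pieces between the charts
are determined by Lemmas \ref{lem:position} and~\ref{lem:large}.
Contactomorphisms of adjacent pieces can be matched in invariant collars,
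because a homologically trivial diffeomorphism of a minimal torus that
preserves both regions is isotopic to the identity through such maps. Now
apply (F1).

A {\bf state} of a Legendrian nested link is a system of disjoint tori
$T_0,\dots,T_M$. Here $T_i$ is the wall $L_i$, or a torus containing the tier
$L_i$ as in the definition of a nested link. States exist, since a surface can
be made convex relative to Legendrian curves with $\tw\le0$.

\begin{lem}\label{lem:exist}
The positions of a state form an admissible chain. The link is represented by
a diagram with this chain.
\end{lem}

\begin{proof}
Choose charts containing the $T_i$. Push the components of $L_i$ to distinct
parallel copies of $T_i$, and remove their bigons with the dividing set. Each
removal is a destabilisation, and we end with rulings or divides. Let all
tiers of a given position form one window.
\end{proof}

A chain is {\bf allowed} for a diagram if it is admissible and agrees with the
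given chain on all windows.

\begin{lem}\label{lem:chain}
Replacing the chain of a diagram by an allowed chain does not change the link.
\end{lem}

\begin{proof}
Suppose first that only one tier moves, between comparable positions
$g<g'$. Choose $h$ on a monotone path from $g$ to $g'$ such that $|d|$ is
minimal. We show that both diagrams represent the same link as the one with
this tier at $h$. Placing its components on parallel tori, we can move them
one at a time.

Let $h\ne g$, and take a convex annulus from a ruling at $g$ to a ruling or
divide at $h$. It has no boundary parallel dividing arc on the side of $h$.
Otherwise some torus in the layer would carry a curve with $\tw>-|d(h)|$,
contrary to minimality. So the ruling at $g$ destabilises along the annulus.
If $d(h)\ne0$, the result is isotopic to the ruling at $h$. If $d(h)=0$, it has
$\tw=0$ and the same rotation number as the divide, so it is a fibre in a
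chart at~$h$. The same argument applies to $g'$.

It remains to connect any two allowed chains by such steps. For a tier outside
the windows, let $n_\pm$ be the minima over its components, and let $B$ be the
rectangle
\[ -n_-\le\alpha\le n_+,\qquad -n_+\le\beta\le n_-.\]
For the other entries let $B$ be their fixed position. By \eqref{eq:n},
admissibility on a horizontal edge means $-n_+\le\beta\le n_-$ and
$\beta-n_-\le d\le\beta+n_+$, and similarly on a vertical edge. This has two
consequences.
\begin{itemize}
\item[(i)] All admissible positions lie in $B$, and all vertices in $B$ are
admissible. Indeed, $\alpha=d/w-\beta$ lies between $-\beta$ and $d-\beta$.
\item[(ii)] If a movable tier is admissible inside an edge but not at one of
its ends, then its slope is the slope of an interior point of that edge.
Otherwise the values of $d$ at both ends would lie between $0$ and the value at
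the interior point.
\end{itemize}

Consider the entries that an allowed chain places inside an edge $e$, say from
$(a,b)$ to $(a+1,b)$. Let $i$ be the first of them that is not admissible at
$(a,b)$, and $k$ the last that is not admissible at $(a+1,b)$. If both exist
and $i\le k$, call the entries $i,\dots,k$ trapped. All other entries can be
moved to the ends of $e$, one by one. By (i), every allowed chain gives the
trapped entries a first coordinate in $(a,a+1)$. By (ii) it then places them
inside $e$.

So we may assume that the two chains put the same trapped entries in the same
edges, and all other entries at vertices. By (i), their coordinatewise minimum
is an allowed chain. It is reached from either of them by moving the entries in
order of increasing index.
\end{proof}

We now assign types to the holes of a window $L_l,\dots,L_m$ of position $g$.
An entry $L_k$ with $k<l$ {\bf can walk} in $R_\e$ if it is a tier for which
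$g$ is admissible and one of the following holds.
\begin{itemize}
\item It is a point tier, and $\e$ belongs to the type of each component.
\item It is a curve tier, and curves whose outer disc contains two components
of $R_{-\e}$ and one of $R_\e$ are admissible.
\end{itemize}
Call $L_k$ {\bf $\e$--mobile} if there are an allowed chain $(h_i)$ and an
index $j\le k$ such that $h_j$ offers $\e$ at $g$, while
$L_{j+1},\dots,L_k$ have position $g$ and can walk in $R_\e$. If $L_k$ is
$\e$--mobile, so is $L_{k-1}$. The {\bf type} of the outer hole is the set of
$\e$ for which $L_{l-1}$ is $\e$--mobile. The type of the inner hole is defined
symmetrically, using $L_{m+1},\dots,L_{M+1}$ and inner discs. By \eqref{eq:n}
and \eqref{eq:k}, these types depend only on the classical invariants and the
windows.

The holes and the labelled points are the {\bf special points} of a picture. A
{\bf slide} moves a special point with $\e$ in its type along an arc in $R_\e$
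to another point of $\Gamma$, avoiding the curves and the other special
points.

\begin{lem}\label{lem:moves}
Slides do not change the link.
\end{lem}

\begin{proof}
For labelled points this is Lemma~\ref{lem:slide}(a). To slide the outer hole
along $\omega$, pass to a chain as in the definition of mobility, using
Lemma~\ref{lem:chain}. Extend the picture by the tiers
$L_{j+1},\dots,L_{l-1}$. They appear as points and concentric curves around a
new hole, at which a basic slice of sign $\e$ is attached.

Push nested fingers of these curves along $\omega$ and across $\Gamma$ at its
far end. The resulting curves are admissible, so by Lemma~\ref{lem:curve} the
link is unchanged. Move the points and the new hole along the fingers by
Lemma~\ref{lem:slide}. Then retract the curves across the bigons left behind,
and return to the original chain. The inner hole is treated in the same way.
\end{proof}

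The {\bf meander} of a picture is obtained by erasing the special points of
type $\{+,-\}$ and pushing those of type $\{\e\}$ into $R_\e$. Points of empty
type stay on $\Gamma$. Two meanders are {\bf the same} if they differ by an
orientation-preserving homeomorphism that respects $R_\pm$, the curves and the
points, with their labels. An {\bf empty bigon} is a two-sided face of
$\Gamma\cup\bigcup\gamma_i$ whose closure contains no point of the meander.

A diagram is {\bf reduced} if every window satisfies the following conditions.
\begin{itemize}
\item[(R1)] Its first and its last tier are point tiers. Each of them either
has a component of empty type, or is adjacent within the window to a curve
with at least four crossings.
\item[(R2)] Its meander has no empty bigon.
\end{itemize}

\begin{prop}\label{prop:reduce}
Every diagram can be turned into a reduced one without changing the link or
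the chain.
\end{prop}

\begin{proof}
Suppose that a window begins with a curve tier. If the curve has more than two
crossings, its outer disc contains a bigon away from the hole, which we remove
by Lemma~\ref{lem:curve}. Once it has two crossings, we drop the tier from the
window. A first point tier that violates (R1) can be dropped at once. Treat
the last tier likewise.

Now suppose that (R1) holds and there is an empty bigon. If its curve had only
two crossings, the disc containing the bigon would contain no other curve and
no point of empty type, contrary to (R1). So the curve has at least four
crossings, and the face on the other side of $\Gamma$ has a further side on
$\Gamma$. Slide any special points on the bigon to that side, and remove the
bigon.

Each step shortens a window, or keeps the windows and lowers the number of
crossings. So the process ends.
\end{proof}

\section{Classification of nested links}
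We now prove Theorem~\ref{thm:main}. Its first statement follows from
Lemma~\ref{lem:exist} and Proposition~\ref{prop:reduce}.

Suppose that two reduced diagrams have the same classical invariants, windows
and meanders. By Lemma~\ref{lem:chain} we may assume that their chains agree.
Corresponding pictures differ by a homeomorphism and slides, so the links are
Legendrian isotopic by Lemma~\ref{lem:moves}.

For the converse, fix a reduced diagram $\Delta$ representing a link $L$.
Windows, allowed chains and types refer to $\Delta$. We show that every state
of $L$ has an allowed chain, and that the meanders can be read off from it.

\vspace{2mm}
{\bf Step 1: The reading of a state.}
We first rewrite a meander as a configuration in a punctured sphere. Its points
in $R_\pm$ become punctures. A point on $\Gamma$ is replaced by two punctures,
one on each side, and a small circle around them is added to the curves. So a
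special point gives a puncture in $R_{-\e}$ for each $\e$ not in its type. Two
such configurations are {\bf equivalent} if they differ by a homeomorphism and
an isotopy of $\Gamma$ in the punctured sphere. By (R2) and the bigon
criterion \cite[Section~1.2]{fama}, each $\gamma_i$ in $\Delta$ has the least
number of crossings in its isotopy class.

Consider a state with allowed chain, and a window $L_l,\dots,L_m$ of position
$g$. Let $T_{l'},\dots,T_{m'}$ be all tori of the state with position $g$.
Choose a chart in which they lie over curves $\gamma_{l'},\dots,\gamma_{m'}$.

Let $K$ be a component of a point tier $L_i$. If its type is empty, it misses
the dividing set of $T_i$ and determines a crossing of $\gamma_i$. Different
components determine different crossings, since by Stokes' theorem two
Legendrian curves cannot bound an annulus free of dividing curves. Now let the
type be $\{\e\}$. Suppose that $K$ meets a given dividing curve. By removing
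bigons in a suitable order, we see that $K$ is a stabilisation of a curve
meeting only that dividing curve, in two points. Adjacent dividing curves give
opposite signs in ($*$). Hence $K$ meets exactly one dividing curve, and so
determines an arc of $\gamma_i\cap R_\e$. In both cases we call this the
{\bf location} of $K$.

The {\bf reading} of the state is the following configuration. It contains the
curves of the curve tiers in the window. The components of its point tiers
give punctures and small circles at their locations. For each $\e$ not in the
type of the outer hole, we add a puncture $Q\in R_{-\e}$. To place it, let
$L_k$, $k<l$, be the first entry that is not $\e$--mobile.
\begin{itemize}
\item If $k<l'$, then $L_{l'-1}$ is not $\e$--mobile, so the position of
$T_{l'-1}$ does not offer $\e$. Put $Q$ next to the hole of the chart.
\item If $k\ge l'$, then $L_k$ cannot walk in $R_\e$, or else it would be
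$\e$--mobile. If it is a point tier, then it has a component of type $\{-\e\}$,
since components of empty type lie in windows. Fix one, the same for all
states, and put $Q$ at its location. If $L_k$ is a curve tier or a wall, the
outer disc of $\gamma_k$ contains only one component of $R_{-\e}$, by
\eqref{eq:k} and admissibility. Put $Q$ in this component.
\end{itemize}
If there are two such punctures, we add the curve that runs just outside
$\gamma_l$. The inner hole is treated symmetrically.

The part of $\Gamma$ between $\gamma_{l'}$ and $\gamma_{m'}$ is independent of
the chart by (F3). The rest of $\Gamma$, and the region of a puncture placed
next to a hole, are independent of it by Lemma~\ref{lem:region}. So the reading
is well defined up to equivalence. Call a state {\bf good} if its chain is
allowed and, for each window, its reading is equivalent to the meander
of~$\Delta$.

\vspace{2mm}
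{\bf Step 2: Every state is isotopic to a good one.}
We may assume that the walls of large tiers come from annuli $C$ as in
Lemma~\ref{lem:large}, and treat these annuli as part of the state. Cutting the
link complement along tori between the tiers gives Seifert fibred pieces, whose
fibrations do not match. So these tori are unique up to isotopy. The annuli of
a state, including the components of $T_i\setminus L_i$, are isotopic to
vertical annuli in the pieces.

Realise $L$ by $\Delta$. For a point tier in a window, the required isotopy
class of $T_i$ is represented by the preimage of a curve through its points.
The stabilised fibres can be placed on this torus by Legendrian realisation.
For any other tier, choose convex surfaces of the required class in its own
piece. This piece lies between its walls, over its band, or over a thin
neighbourhood of its curve. The resulting state has the chain of $\Delta$, and
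it is good.

We also need the isotopy to be relative to a neighbourhood of $L$. We take all
surfaces to have standard collars along their Legendrian boundary. Near a
component with $\tw\ne0$, these collars can be rotated through any angle by a
contact isotopy. A component with $\tw=0$ lies in a window, and there we let
the curve spiral around its point as often as necessary. Neither modification
changes the reading.

\vspace{2mm}
{\bf Step 3: Bypasses preserve goodness.}
By (F4) it remains to consider one bypass, attached to a good state along an
arc disjoint from $L$. If it is attached to an annulus $C$, then by
Lemma~\ref{lem:large} a wall is replaced by a parallel wall, and nothing
changes. So let it change $T_i$ into $T_i'$, and push $T_i'$ slightly off
$T_i$.

Suppose first that the slope is unchanged. Then the chain is unchanged. If
$T_i$ does not have the position $g$ of the window, one chart serves for both
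states. If it does, use a chart containing $T_i$ and $T_i'$. The bypass is
trivial, or merges three adjacent dividing curves into one, or is the inverse
of such a move. Accordingly $\gamma_i$ changes by an isotopy or a bigon move.

We check that locations are preserved. A component of empty type lies in a
region of $T_i$ that the attaching arc does not cross, so it stays on the same
arc of $\Gamma$. A component of type $\{\e\}$ misses the attaching arc, so it
cannot meet the middle one of three merging curves. It therefore stays in the
same component of $R_\e$ between the old and the new curve. A trivial bypass
involves at most two adjacent dividing curves, and these are distinguished by
their signs. Finally, if $Q$ lies in the only component of $R_{-\e}$ in a disc
bounded by $\gamma_i$, then this component persists, because the new curve has
the same property. So the two readings are equivalent.

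Now suppose that the slope changes. Then $T_i$ is minimal. Say that it moves
outwards; the other case is symmetric. If $L_i$ belonged to a window, it would
be its first tier, since positions are monotone. It would have no component
with $\tw=0$, as such a component fixes the slope. By (R1), the next curve
$\gamma_{i+1}$ then has at least four crossings in $\Delta$. But in the reading
it is isotopic to the curve just inside $\gamma_i$, which has two. This
contradicts Step~1. So the new chain is allowed.

If neither $T_i$ nor $T_i'$ has position $g$, one chart again serves for both
states. Otherwise, by symmetry, $i=l'<l$ and $T_i$ leaves the position $g$.
Then the part of the old chart inside $T_i$ is a chart for the new state. The
outer disc of $\gamma_i$ becomes the new hole. It contains a single arc of
$\Gamma$, so any puncture $Q$ in it is already next to the new hole. Hence the
readings are equivalent, and every state of $L$ is good.

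\vspace{2mm}
{\bf Step 4: Comparison of reduced diagrams.}
Let $\Delta'$ be another reduced diagram for $L$. It gives a state with the
chain of $\Delta'$, as in Step~2, and this state is good. Let
$L_l,\dots,L_m$ be a window of $\Delta$. Suppose that $L_l$ is in no window of
$\Delta'$. Then it has no component with $\tw=0$, and it lies in a band bounded
by curves with two crossings. The inner one of these is isotopic to
$\gamma_{l+1}$, which contradicts (R1) as before. The same holds for $L_m$.

So every window of $\Delta$ lies in a window of $\Delta'$ with the same
position. By symmetry the windows agree, and hence so do the types of the
holes. The reading of our state is then the meander of $\Delta'$. Thus the two
meanders are equivalent configurations.

In both of them $\Gamma$ is in minimal position with respect to the curves,
and minimal positions are unique up to isotopy \cite[Section~1.2]{fama}. So the
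meanders are the same. There is one exception to minimality: a small circle
forms an empty bigon if $R_+$ or $R_-$ contains only one puncture. In that case
(R2) excludes all curves $\gamma_i$, and there is only one point on $\Gamma$,
so the meander is unique anyway. The proof of Theorem~\ref{thm:main} is
complete.\qed

\section{Cyclic orders and meanders}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
(a) By (R1), the first and last tier of a window have the same slope $\le0$,
so they coincide. Hence the windows of a reduced diagram are exactly the tiers
having a component with $\tw=0$. The rotation number of such a component
determines the position. So the windows and the types of the holes are
determined by the classical invariants. A meander without curves amounts to
the cyclic order along $\partial R_+$ of the special points of empty type, and
any order can be drawn.

(b) Take diagrams for the two links, and stabilise the tiers that are not
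large. All labelled points now have type $\{+,-\}$, and this remains so during
the reduction in Proposition~\ref{prop:reduce}. If a window were left, its
first curve would have at least four crossings, by (R1). The outer disc of this
curve would contain two bigons with distinct sides on $\Gamma$, and no point of
the meander except possibly the hole. This contradicts (R2). So no windows
remain, and Theorem~\ref{thm:main} applies.
\end{proof}

For the links of Theorem~\ref{thm:DG}, three special points of empty type occur
only at position $(0,0)$, for two $(0,1)$--curves with $\tb=0$ and the outer
hole. Their two cyclic orders are Traynor's links.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The only window is the outer tier, at position $(0,0)$. Its component and the
outer hole have empty type. The curves $\Lambda_{\pm R}$ are the two divides of
$\partial M_R$, so they lie on different arcs of $\Gamma$ between the holes.
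Hence the links are distinct exactly if the inner hole has empty type.

We have $n_\pm(K)=p/2+k_\pm$, and $d=p$ at $(0,0)$. By \eqref{eq:k}, the tier
$K$ can walk in $R_\e$ if and only if $k_\e\ge p$. In that case it is
$\e$--mobile, since $g_\infty$ offers both signs. By \eqref{eq:n}, it has an
admissible position offering $\e$ if and only if $k_\e\ge q$. So $\e$ belongs
to the type of the inner hole exactly if $k_\e\ge\min(p,q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Take three tiers with one component each, $K_1,K_2,K_3$, of classes $(-1,2)$,
$(1,0)$, $(-1,2)$. Give $K_1$ and $K_3$ the invariants $\tb=-2$ and $\rot=1$.
Both have $\tw=0$ and position $(1/2,0)$, so all three tiers form one window.
The outer hole has type $\{-\}$ and the inner hole has type $\{+\}$.

A meander is therefore an isotopy class of curves $\gamma$ on a sphere with
four punctures, separating $K_1$ and the outer hole from $K_3$ and the inner
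hole. There are infinitely many such classes. The two arcs of $\Gamma$ cut the
sphere into once-punctured discs, so only finitely many classes have a given
minimal number of crossings. Any finite set of them is admissible if $K_2$ is
sufficiently stabilised. This gives arbitrarily many realisations with the same
classical invariants.

Let $L^\gamma$ be the link in which $K_2$ is an unstabilised ruling over
$\gamma$. Then $-\tb(K_2)$ is the number of crossings, which is unbounded.
Suppose that $L^\gamma$ is a stabilisation of $L'$. Since $K_1$ and $K_3$ have
maximal $\tb$, the stabilised component is $K_2$. The picture of a reduced
diagram for $L'$ also gives a reduced diagram for $L^\gamma$. By
Theorem~\ref{thm:main} its curve is $\gamma$. But $\gamma$ is not admissible
for a destabilisation of $K_2$. So $L^\gamma$ does not destabilise.

Finally, $J^1(S^1)$ is contactomorphic to the complement of a Legendrian unknot
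$K_0\subset S^3$ with $\tb=-1$, see \cite[Section~6]{dige07}. The links
$L^\gamma\sqcup K_0$ all have the same topological type, and the values of
$\tb(K_2)$ are unbounded. As $K_0$ has maximal $\tb$, a destabilisation of
$L^\gamma\sqcup K_0$ would be a destabilisation of $L^\gamma$ in the complement
of~$K_0$. So none of these links destabilises.
\end{proof}

\end{document}
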